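# Stepwise structure of Lyapunov spectra for many particle systems with independent random interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small Lyapunov exponents of a momentum conserving random matrix dynamics in which each interacting pair of particles receives its own random kicks. The interactions are dispersing and of finite range. The dimension is arbitrary, and the randomness need not be weak. We prove that the exponents form steps, whose number grows at least as a power of the system size, and that the covariant Lyapunov vectors of each step approach plane waves. The heights and widths of the steps are given by the effective stiffness of a random network in space and time, which we express through the correlations of the interaction matrix. In one dimension the result corrects the harmonic mean obtained for this model by Eckmann and Gat. On the triangular lattice it gives steps of widths 4, 8 and 12, without the common time dependence of the interactions assumed by Taniguchi and Morriss.

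## I. Introduction

The Lyapunov spectrum lists the rates at which infinitesimal perturbations of a trajectory grow or decay. In a many particle system the exponents nearest to zero describe slow collective perturbations, so they are a natural place to look for traces of the conservation laws.

Simulations of hard disks show that these exponents form steps and that their Lyapunov vectors are waves, called Lyapunov modes [1–3]. The height of a step is approximately proportional to the wave number. A linear law is also observed in Hamiltonian coupled map lattices [4]. Kinetic theory accounts for the modes within a closure approximation [5,6], and a weak disorder expansion leads to equivalent results [7].

Taniguchi and Morriss [8] studied the steps by treating the interaction matrix $R(t)$ as Gaussian white noise. Their models have the form $R(t)=r(t)A$, with one scalar signal $r(t)$ and a fixed matrix $A$ of eigenvalues $a_j$. For particles of mass $m$ they obtained

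$$\lambda_j=|a_j/2m|^{2/3}. \tag{1}$$

They found steps and wave like eigenvectors, and examined their robustness by first order perturbation theory and numerically. Equation (1) describes the growth of second moments. The almost sure exponents of these models follow from the solution for one oscillator [9], and are smaller by a factor of about $0.46$. The more serious restriction is that all the matrices $R(t)$ commute. The modes never mix, the steps are inherited from $A$, and their heights scale as $|k|^{4/3}$.

Independent, noncommuting interactions on a chain were considered by Eckmann and Gat [10], whose work is the closest to ours. They argued that the lowest modes are those of a constant Laplacian, which their derivation normalizes by the harmonic mean of the strengths. Their argument takes a variance bound as an indication of the required probabilistic statement, and treats the symplectic case for a single slow mode. More recently, Grabsch obtained an exact spectrum [11], and Drogin lower bounds on all gaps [12], for noise that couples all degrees of freedom isotropically. Those ensembles have no spatial structure or conserved momentum. We know of no proof of the steps for independent local interactions.

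Here we give such a proof for the dispersing ensemble of Ref. [10], extended to any dimension, any number of components and any finite range. We obtain an asymptotically exact formula for the almost sure exponents, and we prove that the covariant Lyapunov vectors are waves. The method is to read the tangent equation as an elliptic equation in space and time and to homogenize it [13–15]. The main obstacle is that an infinitely long trajectory contains infinitely many intervals in which homogenization fails. We show that these intervals have a negligible effect on every exponent.

## II. Random Matrix Dynamics with Independent Interactions

We place $N$ particles of unit mass on the periodic lattice $X=\mathbb Z^d/L\Gamma$. Here $\Gamma\subset\mathbb Z^d$ is a fixed sublattice of finite index, which sets the shape of the box, so that $N\propto L^d$. Each particle has $\nu$ position components. The tangent vector obeys

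$$\frac{d\,\delta q}{dt}=\delta p,\qquad \frac{d\,\delta p}{dt}=\sum_{s\in\mathbb Z}\delta(t-s)R_s\,\delta q . \tag{2}$$

There are finitely many bond types $b$, each with a lattice vector $\ell_b\in\mathbb Z^d$ and a direction $n_b\in\mathbb R^\nu$. The symmetric matrix $R_t$ is defined by

$$q\cdot R_tq=\sum_{x,b}a_b(x,t)\,[n_b\cdot(q_{x+\ell_b}-q_x)]^2 . \tag{3}$$

We make two assumptions.

**(i)** The strengths $a_b(x,t)$ are independent. Their law depends only on $b$, is supported in a finite interval $[a_b^-,a_b^+]$, and either has a bounded density or is a point mass.

**(ii)** The interactions are dispersing: for $k\in[-\pi,\pi]^d$,

$$\sum_b4a_b^-\sin^2(k\cdot\ell_b/2)\,n_bn_b^T\ \ge\ c|k|^2I . \tag{4}$$

For a nearest neighbor chain, (ii) says that $a^->0$, while $a^+/a^-$ may be arbitrarily large. Throughout, $c$ and $C$ are positive constants depending only on the model, $L$ is sufficiently large, and $\langle\cdots\rangle$ is the ensemble average.

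Let $\nabla_0$ be the forward difference in time, $\nabla'$ the forward gradient in space, and $\nabla=(\nabla_0,\nabla')$. By Fourier transformation, every realization satisfies

$$c|\nabla'q|^2\le q\cdot R_tq\le C|\nabla'q|^2, \tag{5}$$

both on $X$ and for finitely supported $q$ on $\mathbb Z^d$. At integer times, $u(t)=\delta q(t)$ solves

$$u(t+1)-2u(t)+u(t-1)=R_tu(t). \tag{6}$$

Uniform displacements and momenta give $2\nu$ zero exponents. We remove them by restricting $\delta q$ and $\delta p$ to the invariant space $\mathcal V$ of vectors with zero sum over the particles. Its dimension is $\mathcal N=\nu(N-1)$.

Let $M(t)$ be the symplectic evolution matrix on $\mathcal V\oplus\mathcal V$. The Lyapunov exponents are the almost sure growth rates of its singular values. They come in pairs $\pm\lambda_j$, which we number from the bottom: $0\le\lambda_1\le\dots\le\lambda_{\mathcal N}$. The covariant Lyapunov vectors are the vectors of the corresponding Oseledets subspaces.

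## III. Formula for the Small Lyapunov Exponents

Let $Y=X\times(\mathbb Z/L\mathbb Z)$, and let $V=NL$ be its volume. For a $\nu\times d$ matrix $F$, define the effective stiffness $\mathsf K$ by

$$F\cdot\mathsf KF=\lim_{L\to\infty}\frac1V\Big\langle\min_{\phi:Y\to\mathbb R^\nu}\sum_{(x,t)\in Y}\Big\{|\nabla_0\phi|^2+\sum_ba_b(x,t)\big[n_b\cdot\big(F\ell_b+\phi(x+\ell_b,t)-\phi(x,t)\big)\big]^2\Big\}\Big\rangle . \tag{7}$$

Appendix B shows that the limit exists and is independent of $\Gamma$. Define the symmetric $\nu\times\nu$ matrix $K(k)$ by $e\cdot K(k)e=F\cdot\mathsf KF$ with $F=ek^T$.

We have $c|k|^2\le K(k)\le C|k|^2$. For the upper bound take $\phi=0$. For the lower bound replace each $a_b$ by $a_b^-$, which makes $\phi=0$ the minimizer, and use Eq. (4) at small $k$.

Let $\mu_1\le\mu_2\le\cdots$ list, with multiplicity, the eigenvalues of $K(k)^{1/2}$ for all nonzero $k\in2\pi\Gamma^*$, where $\Gamma^*$ is the dual lattice. These numbers do not depend on $L$, and $cj^{1/d}\le\mu_j\le Cj^{1/d}$.

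**Theorem 1.** *Under (i) and (ii) there is $\beta>0$ such that, for all large $L$,*

$$\Big|\lambda_j-\frac{\mu_j}{L}\Big|\le L^{-1-\beta}\qquad\text{for }1\le j\le L^\beta . \tag{8}$$

Equation (8) is our main result. Each group $\mu_i<\mu_{i+1}=\dots=\mu_j<\mu_{j+1}$, with $\mu_0=0$, gives a step of width $j-i$. The splitting within a step is smaller by a power of $L$ than the distance to its neighbors. Since $k\to2k,3k,\dots$ multiplies the eigenvalues by $2,3,\dots$, the number of separated groups grows at least as a power of $L$.

For a given step, let $\Pi$ project orthogonally onto the waves $e\exp(ik\cdot x/L)$ with $k\in2\pi\Gamma^*$ and $K(k)e=\mu_j^2e$.

**Theorem 2.** *Fix a step and an integer time. For all large $L$, with probability at least $1-L^{-\beta/4}$, every vector in the span of the covariant Lyapunov vectors of $\lambda_{i+1},\dots,\lambda_j$ satisfies*

$$|\delta q-\Pi\,\delta q|+|\delta p|\le L^{-\beta/4}|\delta q| . \tag{9}$$

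*The same holds for $-\lambda_{i+1},\dots,-\lambda_j$.*

Like Eq. (1), the formula can be written in terms of the time correlations of the interactions. Here the covariance of $a_b(x,s)$ and $a_b(x,t)$ is $D_b\delta_{st}$. Suppose that $|a_b-\langle a_b\rangle|\le\vartheta\langle a_b\rangle$, with $\langle a_b\rangle>0$ and $\vartheta<1$. Appendix D then gives a geometrically convergent series in the correlation functions, which begins

$$K(k)=\sum_b\big[\langle a_b\rangle-g_bD_b\big](k\cdot\ell_b)^2\,n_bn_b^T+O\Big(\frac{\vartheta^3|k|^2}{1-\vartheta}\Big), \tag{10}$$

$$g_b=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,4\sin^2\frac{k\cdot\ell_b}{2}\;n_b\cdot\big[\hat R(k)(\hat R(k)+4)\big]^{-1/2}n_b . \tag{11}$$

Here $\hat R(k)$ is the Fourier symbol of $\langle R_t\rangle$. Theorems 1 and 2 do not require the condition on $\vartheta$.

## IV. Derivation of the Formula

### A. Dynamics of the decaying solutions

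Let $\Lambda$ be the Fourier multiplier on $\mathcal V$ with symbol $K(k)^{1/2}$ for $0<|k|\le1$, and $I$ for the other nonzero $k\in(-\pi,\pi]^d$. Put $W=L\Lambda$. Then $c\le W\le CL$, and the eigenvalues of $W$ below $cL$ are the $\mu_j$.

Appendix A shows that for every $q\in\mathcal V$ there is one square summable solution of Eq. (6) on $t>s$ with $u(s)=q$. Write $u(t)=P_{s,t}q$. These maps are invertible, satisfy $P_{s,t}=P_{r,t}P_{s,r}$, and have Lyapunov exponents $-\lambda_1,\dots,-\lambda_{\mathcal N}$. The same is therefore true of

$$\tilde P_{s,t}=W^{1/4}P_{s,t}W^{-1/4}.$$

We divide time into blocks $iL\le t<(i+1)L$. Appendix B defines when a block is *good*, in terms of the strengths in that block alone. It shows that a block is bad with probability

$$p\le\exp(-L^\alpha) \tag{12}$$

for some $\alpha>0$. Put $\kappa=\alpha/(6d+18)$. Appendix C proves that if all blocks meeting $[s,s+L^2]$ are good, then

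$$\|\tilde P_{s,s+T}-e^{-T\Lambda}\|\le CL^{-\kappa}(L/T)^{1/4},\qquad1\le T\le L. \tag{13}$$

### B. The spectrum when all blocks are good

First condition each block to be good. The blocks remain independent and identically distributed. Call the resulting exponents $\lambda_j^{\rm g}$.

Set $\beta=\kappa/5$, $J=\lceil L^\beta\rceil$ and $T=\lfloor LJ^{-1/d}\rfloor$. Every factor $\tilde P_{lT,(l+1)T}$ lies within $\eta=CL^{-\kappa}J^{1/4}$ of the symmetric matrix $e^{-T\Lambda}$. The leading eigenvalues of this matrix are $z_i=e^{-\mu_iT/L}$. They satisfy $z_J\ge c$ and $z_{C_1J}\le z_J/2$ for an integer constant $C_1$. Note that $J\eta\to0$.

Let $j\le J$. The singular values of each factor are at most $z_i+\eta$. Submultiplicativity of volume growth gives

$$-T\sum_{i\le j}\lambda_i^{\rm g}\le\sum_{i\le j}\ln z_i+CJ\eta . \tag{14}$$

For the opposite bound, let $i\ge j$ be the first index with $z_i-z_{i+1}\ge3\eta$. Since $z_j-z_{C_1J}\ge c/2$, we have $i<C_1J$, and hence $z_i\ge z_j-CJ\eta$.

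Split a vector as $x_++x_-$, with $x_+$ in the span of the first $i$ eigenvectors and $x_-$ orthogonal to it. If $|x_-|\le|x_+|$, its image $x'$ under any factor obeys

$$|x'_+|\ge(z_i-\sqrt2\,\eta)|x_+|,\qquad|x'_-|\le(z_{i+1}+\sqrt2\,\eta)|x_+| .$$

The cone $|x_-|\le|x_+|$ is thus preserved. It contains an $i$ dimensional subspace, so the $i$-th singular value of a product of $l$ factors is at least $(z_i-\sqrt2\eta)^l$. Therefore

$$-T\lambda_j^{\rm g}\ge-T\lambda_i^{\rm g}\ge\ln z_j-CJ\eta . \tag{15}$$

Equations (14) and (15) give $|T\lambda_j^{\rm g}+\ln z_j|\le CJ^2\eta$. Consequently

$$|L\lambda_j^{\rm g}-\mu_j|\le CJ^3\eta\le CL^{-7\beta/4}. \tag{16}$$

### C. Effect of the bad blocks

It is not enough that bad blocks are rare. An arbitrarily rare matrix which exchanges a slow and a fast direction can shift the exponents by a finite amount [16]. We exclude this by using the rank one form of the kicks. Continuous noise has been used before to stabilize Lyapunov exponents [17,18]. What we need here is a bound polynomial in $N$, for noise acting only on the bonds.

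Consider $\Phi=\ln\|\wedge^rM(lL)\|$, where $\wedge^r$ is the $r$-th exterior power and the norm is the Hilbert–Schmidt norm. Under either law, $\langle\Phi\rangle/(lL)$ converges as $l\to\infty$ to the sum of the $r$ largest exponents.

A single strength $a$ enters $M$ through one factor $I+aB$, with $B$ of rank one. All minors of $M$ are therefore affine in $a$. With the other strengths fixed, $\Phi$ is either constant or of the form

$$\Phi=\text{const}+\ln|a-a_*|,\qquad a_*\in\mathbb C .$$

Its variance in $a$ is at most $C$, uniformly in $a_*$. For bounded $a_*$ this follows from the bounded density and the local integrability of $\ln^2$. For large $a_*$ the oscillation of the logarithm is bounded.

The Efron–Stein inequality bounds the variance of a function of independent variables by the sum of its mean one-variable variances [19]. Hence the variance of $\Phi$ over one block is at most $CV$, whatever the other blocks contain. Averaging over that block only, and using the Schwarz inequality, we find

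$$\big|\langle\Phi\mid\text{good}\rangle-\langle\Phi\rangle\big|=\frac{\big|\langle(\Phi-\langle\Phi\rangle)\mathbf 1_{\rm bad}\rangle\big|}{1-p}\le C\sqrt{pV}.$$

Now change the laws of the $l$ blocks one at a time, divide by $lL$, and let $l\to\infty$. Taking differences in $r$ gives

$$|\lambda_j-\lambda_j^{\rm g}|\le C\sqrt{pV}/L\qquad\text{for every }j. \tag{17}$$

Equations (12), (16) and (17) prove Theorem 1.

### D. Wave like structure of the Lyapunov vectors

We return to the original law, and allow constants to depend on the step. Suppose $\mu_j<\mu_{j+1}$, so that $\lambda_j<\lambda_{j+1}$ for large $L$. Let $U_j$ be the sum of the Oseledets spaces of $\tilde P$ for $-\lambda_1,\dots,-\lambda_j$, and $U_j'$ the sum of the others. Let $\Pi_j$ project onto the lowest $j$ eigenvectors of $W$, and let $\theta$ be the largest principal angle between its range and $U_j$ at time zero.

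Denote by $\mathcal J$ the factor by which $\tilde P_{0,L}$ changes volumes in $U_j$. The ergodic theorem and Eq. (8) give

$$\langle\ln\mathcal J\rangle=-L\sum_{i\le j}\lambda_i\ge-\sum_{i\le j}\mu_i-CL^{-\beta}.$$

The unit $j$-vector of $U_j$ has overlap at most $\cos\theta$ with the top eigenvector of $\wedge^je^{-W}$, and the top eigenvalue is separated by a gap. When Eq. (13) holds with $T=L$, it follows that

$$\ln\mathcal J\le-\sum_{i\le j}\mu_i-c\sin^2\theta+CL^{-\kappa}.$$

The complementary event has probability at most $(L+2)p$, and on it $\ln\mathcal J\le C\ln L$ by Eq. (A2). Comparing the two bounds yields

$$\langle\sin^2\theta\rangle\le CL^{-\beta}. \tag{18}$$

The transpose $\tilde P_{0,L}^T$ maps $(U_j')^\perp$ at time $L$ onto $(U_j')^\perp$ at time zero. Its volume factor is that of the induced map on $\mathcal V/U_j'$, whose mean logarithm is again $-L\sum_{i\le j}\lambda_i$. By the same argument and stationarity, Eq. (18) holds for $(U_j')^\perp$.

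Now let $q=\delta q$ belong to the step $-\lambda_{i+1},\dots,-\lambda_j$. Then $\tilde q=W^{1/4}q$ lies in $U_j\cap U_i'$, and $\Pi=\Pi_j-\Pi_i$. By Markov's inequality, outside an event of probability $CL^{-\beta/3}$ every such vector satisfies

$$|(1-\Pi)\tilde q|\le2L^{-\beta/3}|\tilde q| .$$

This implies $|\tilde q|\le2|\Pi\tilde q|\le C|q|$, and so $|(1-\Pi)q|\le CL^{-\beta/3}|q|$. On either side of the kick, Eq. (A1) gives

$$|\delta p|^2\le C\,q\cdot\Lambda q\le CL^{-1/2}|\tilde q|^2 .$$

This proves Eq. (9) for the negative exponents. Time reflection preserves Eq. (6) and the law of the strengths, so it gives the result for the positive exponents. Theorem 2 follows.

## V. One Dimensional Models

Take $d=\nu=1$ and $\Gamma=\mathbb Z$. For interactions of any finite range, Theorem 1 gives steps of width 2:

$$\lambda_{2l-1},\ \lambda_{2l}=\frac{2\pi l}{N}\sqrt{\mathsf K}+O(N^{-1-\beta}),\qquad2l\le N^\beta . \tag{19}$$

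For nearest neighbor interactions, Eqs. (10) and (11) reduce to

$$\mathsf K=\langle a\rangle-\frac{2\arctan\sqrt{\langle a\rangle}}{\pi\langle a\rangle}\,D+\cdots . \tag{20}$$

This chain is the model of Ref. [10], whose matrix $\tau^2A$ is our $R_t$. The derivation given there would replace $\mathsf K$ by the harmonic mean $a_H=\langle1/a\rangle^{-1}$. Appendix D shows that, for every disorder strength,

$$a_H+\frac{a^-}{2(1+a^-)}\,\mathrm{Var}\Big(\frac{a_H}{a}\Big)\ \le\ \mathsf K\ \le\ \langle a\rangle . \tag{21}$$

The harmonic mean is therefore too small whenever $a$ is random. The reason is visible in Eq. (7). The lowest eigenvector of a single $R_t$ concentrates its gradient on the weak bonds. A tangent vector would have to rearrange this pattern after every kick, and the term $|\nabla_0\phi|^2$ charges for the rearrangement at the same order in $k$.

This correction also applies to laws with atoms, such as the two-valued law simulated in Ref. [10]. The appendices do not use the density, and Eqs. (12), (13) and (A2) alone give $L\lambda_1\ge-\langle\ln\|\tilde P_{0,L}\|\rangle\ge\mu_1-o(1)$.

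## VI. Two Dimensional Models on the Triangular Lattice

Identify $\mathbb Z^2$ with the triangular lattice, measure lengths in that geometry, and take $\nu=2$. Give all nearest neighbor strengths the same law, with $a^->0$. Since $\mathsf K$ does not depend on the box, it has the full symmetry of the lattice.

First let the two Cartesian components be uncoupled, as in Ref. [8]. Then $K(k)=K_0|k|^2I$. The width of a step is twice the number of wave vectors of the corresponding length. A box with hexagonal symmetry has six shortest wave vectors, so its lowest step has width 12. A slight stretch which retains a mirror symmetry splits these vectors into sets of two and four, and gives widths 4 and 8. These are the widths found in Ref. [8]. By Theorem 1 they hold for the almost sure exponents when every bond fluctuates independently.

Next take $n_b$ parallel to the bond, which couples the components. Condition (4) holds because any two of the three bond vectors generate the lattice. A fourth rank tensor with hexagonal symmetry is isotropic, so

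$$K(k)=c_\parallel^2\,kk^T+c_\perp^2\,(|k|^2I-kk^T). \tag{22}$$

There are now two series of steps, with heights $c_\parallel|k|/L$ and $c_\perp|k|/L$. Equation (10) gives $c_\parallel^2/c_\perp^2\to3$ for weak disorder. Where the two series do not coincide, Theorem 2 shows that their Lyapunov vectors are longitudinal and transverse waves, respectively. Two such linear branches are also seen for hard disks [3].

## VII. Conclusion and Remarks

We have proved that steps and Lyapunov modes occur in a random matrix dynamics with independent local interactions, in every dimension and without a weak disorder approximation. The small exponents are the eigenvalues of $K(k)^{1/2}/L$, up to the error in Eq. (8). The same formula gives the negative exponents, which the second moment definition of Ref. [8] does not reach.

Several problems remain. Our proof uses the dispersing condition (ii), which gives $R_t$ a positive mean. It does not decide whether steps survive for noncommuting Gaussian noise of zero mean. The exponent $\beta$ is not optimized, and Eq. (17) is not proved for general laws with atoms. Finally, the model has no underlying phase space motion. It therefore does not contain the momentum proportional modes which double the longitudinal steps of hard disks [3].

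## Appendix A: Decaying Solutions

On $\mathcal V$ we have $R_t\ge cL^{-2}$. The functional $\sum_{t\ge s}(|\nabla_0u|^2+u\cdot R_tu)$ is therefore strictly convex and coercive on square summable sequences with $u(s)=q$. Its unique critical point is its minimizer, and this defines $P_{s,t}$. Uniqueness gives the composition rule. If $u(t)=0$, then $u$ vanishes afterwards, and Eq. (6) gives $q=0$. Hence $P_{s,t}$ is invertible.

Write $\|\nabla u\|_s^2=\sum_{t\ge s}|\nabla u(t)|^2$. Then

$$c\,q\cdot\Lambda q\le\|\nabla u\|_s^2\le C\,q\cdot\Lambda q . \tag{A1}$$

The upper bound follows from Eq. (5) and the trial sequence $e^{-(t-s)\Lambda}q$. The lower bound follows from $|\Lambda u|\le C|\nabla'u|$ and

$$q\cdot\Lambda q=-\sum_{t\ge s}\nabla_0u(t)\cdot\Lambda[u(t)+u(t+1)] .$$

By Eq. (6), the second difference of $|u(t)|^2$ equals

$$\mathcal E(t)=2u(t)\cdot R_tu(t)+|\nabla_0u(t)|^2+|\nabla_0u(t-1)|^2\ge c|\nabla u(t)|^2 .$$

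Thus $|u(t)|^2$ is convex and tends to zero. It follows that it decreases, and that $|q|^2=\sum_{t>s}(t-s)\mathcal E(t)$. Consequently

$$|u(t)|\le|q|,\qquad\|\nabla u\|_t^2\le C|q|^2/(t-s). \tag{A2}$$

Combining this with Eq. (A1) at times $s$ and $s+T$ gives

$$\|W^{1/2}P_{s,s+T}W^{-1/2}\|\le C,\qquad\|W^{1/2}P_{s,s+T}\|\le C(L/T)^{1/2}. \tag{A3}$$

The last bound makes $\|P_{s,s+T}\|\le1/2$ when $T$ is a large multiple of $L$. These solutions therefore form an $\mathcal N$ dimensional, exponentially decaying space. By symplectic pairing, this space carries exactly the exponents $-\lambda_j$. On it, Eqs. (6) and (A2) show that $|u(t)|$ is equivalent to the norm of the full tangent vector. Hence $P$ has the same exponents, and its Oseledets spaces are the position components of those of $M$.

## Appendix B: Good Blocks

This appendix and the next adapt standard tools of stochastic homogenization: correctors, flux correctors and sensitivity estimates [13–15]. We give the details for the present system and geometry.

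Let $f=(f_0,\dots,f_d)$ be a field with $\mathbb R^\nu$ valued components. Fix a nearest neighbor path from $0$ to each $\ell_b$. Let $e_{b,y}(f)$ be the $n_b$ component of the signed sum of $f$ along this path translated to $y=(x,t)$. Define the symmetric operator $\mathsf a$ by

$$(f,\mathsf af)=\|f_0\|^2+\sum_{b,y}a_b(y)\,e_{b,y}(f)^2 ,$$

where $(\cdot,\cdot)$ and $\|\cdot\|$ refer to sums over space and time. This operator is bounded, has finite range, and acts within each time slice. By Eq. (5) it is coercive on gradients. Equation (6) reads $\nabla^*\mathsf a\nabla u=0$, where $\nabla^*$ is the adjoint of $\nabla$.

Close one block periodically in time to form $Y$. Regard $F$, with $|F|=1$, as a constant field with zero time component. Let $\phi$ be the mean zero minimizer in Eq. (7), and put $S=\mathsf a(F+\nabla\phi)$. Then

$$\nabla^*S=0,\qquad\|\nabla\phi\|^2+\|S\|^2\le CV .$$

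Let $\mathsf K_L$ be the tensor in Eq. (7) before the limit. With Fourier coefficients normalized by $1/V$, we have $\langle\hat S(0)\rangle=\mathsf K_LF$. The time component of this mean vanishes because $S_0=\nabla_0\phi$.

With $\Delta=\nabla^*\nabla$ inverted on mean zero functions, define

$$\sigma_{il}=\nabla_l\Delta^{-1}(S_i-\hat S_i(0))-\nabla_i\Delta^{-1}(S_l-\hat S_l(0)).$$

This field is antisymmetric, and $S_i=\hat S_i(0)+\sum_l\nabla_l^*\sigma_{il}$.

Put $\varepsilon=L^{-\alpha}$. We call the block **good** if, for all $|F|=1$,

$$|\hat S(0)-\mathsf KF|\le\varepsilon,\qquad\|\phi\|+\|\sigma\|\le\varepsilon LV^{1/2}. \tag{B1}$$

By linearity it suffices to estimate these quantities on a basis of matrices $F$.

*1. A pointwise bound.* We use Widman's hole filling argument [20]. The function $w=Fx+\phi$, lifted to $\mathbb Z^{d+1}$, solves $\nabla^*\mathsf a\nabla w=0$. Let $E(r)$ be the sum of $|\nabla w|^2$ over a cube $Q_r$ of half side $r$ about any given point.

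Choose $\zeta=1$ on $Q_{2r}$ and $\zeta=0$ outside $Q_{3r}$, with $|\nabla\zeta|\le C/r$. Let $\bar w$ be the mean of $w$ on the shell $Q_{4r}\setminus Q_r$, and put $w'=\zeta(w-\bar w)$. For $r$ larger than a constant,

$$cE(r)\le(\nabla w',\mathsf a\nabla w')=(\nabla w',\mathsf a\nabla(w'-w))\le C[E(4r)-E(r)] .$$

In the last step only points of the shell contribute. We used the Poincaré inequality on the shell, which is connected because $d+1\ge2$. Thus $E(r)\le(1-c)E(4r)$. Iterating up to $r\sim L$ gives, for some $0<\gamma\le1$ and every realization,

$$\max|F+\nabla\phi|^2\le CVL^{-2\gamma}. \tag{B2}$$

*2. Concentration.* The operator $G=\nabla(\nabla^*\mathsf a\nabla)^{-1}\nabla^*$ is symmetric and has norm at most $C$. Change one strength $a_b(y)$, and mark the new quantities by primes. With $f=(\mathsf a'-\mathsf a)(F+\nabla\phi')$,

$$\nabla\phi'-\nabla\phi=-Gf,\qquad S'-S=(1-\mathsf aG)f .$$

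Let $Z$ be $(h,\nabla\phi)$ or $(h,S)$, for a fixed real field $h$. Then $Z'-Z=(\tilde h,f)$, where $\tilde h$ is $-Gh$ or $(1-G\mathsf a)h$. The field $\tilde h$ does not depend on which strength was changed. Equation (B2) therefore gives

$$\sum_{b,y}\sup_{a_b'(y)}|Z'-Z|^2\le\Sigma^2\equiv C\|h\|^2VL^{-2\gamma}.$$

A function of independent variables which satisfies such a bound in every realization obeys $\mathrm{Prob}(|Z-\langle Z\rangle|>z)\le2e^{-z^2/2\Sigma^2}$. This is Theorem 6.7 of Ref. [19], applied to $\pm Z$.

Take $h$ to be a sine or cosine divided by $V$. Outside an event of probability $CVe^{-cL^\gamma}$, all Fourier coefficients of $\nabla\phi$ and $S$ lie within $CL^{-\gamma/2}$ of their means. At frequencies $\xi\ne0$ these means vanish by translation invariance. Splitting Parseval's sum at $|L\xi|=\Omega$, we obtain

$$\frac{\|\phi\|^2+\|\sigma\|^2}{L^2V}\le C\sum_{\xi\ne0}\frac{|\widehat{\nabla\phi}(\xi)|^2+|\hat S(\xi)|^2}{|L\xi|^2}\le C(\Omega^{d+1}L^{-\gamma}+\Omega^{-2}).$$

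Choose $\Omega=L^{\gamma/(d+3)}$. This proves Eq. (B1) with $\mathsf K_L$ in place of $\mathsf K$ and $\varepsilon_0=CL^{-\gamma/(d+3)}$ in place of $\varepsilon$.

*3. Convergence of $\mathsf K_L$.* Consider a second cell of size $L'\in[L,2L]$, possibly of another fixed shape, with minimizer $\phi'$. Couple the cells so that their strengths agree on a cube of side $L$. Choose a realization in which step 2 applies to both.

Let $0\le\zeta\le1$ be supported in the middle half of the cube, with $|\nabla\zeta|\le C/L$ and $\sum\zeta\ge cV$. Since $\nabla^*S=0$, summation by parts gives $(\zeta\nabla\phi',S)=O(\varepsilon_0V)$. The representation of $S$ by $\sigma$ then gives

$$\big(\zeta(F+\nabla\phi'),\mathsf a(F+\nabla\phi)\big)=F\cdot\mathsf K_LF\,\sum\zeta+O(\varepsilon_0V).$$

Exchanging the cells changes the left side by $O(V/L)$, because the commutator of $\mathsf a$ and $\zeta$ is $O(1/L)$. Hence $|\mathsf K_L-\mathsf K_{L'}|\le C\varepsilon_0$.

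Summing over dyadic scales shows that $\mathsf K$ exists, is independent of $\Gamma$, and satisfies $|\mathsf K_L-\mathsf K|\le C\varepsilon_0$. Equation (12) follows for any $0<\alpha<\gamma/(d+3)$.

## Appendix C: Derivation of Eq. (13)

*1. The effective equation.* Let $u(t)=P_{s,t}q$. Let $v$ be an exponentially decaying function which vanishes for $t\le s$. Write $h=\nabla'v=\sum_mh_mF_m$ in an orthonormal basis of matrices. Let $H_i$ be the maximum of $|h|+L|\nabla h|$ on block $i$. We claim that

$$\big|(\nabla_0u,\nabla_0v)+(\nabla'u,\mathsf Kh)\big|\le CV^{1/2}\|\nabla u\|_s\sum_i\varepsilon_iH_i, \tag{C1}$$

where $\varepsilon_i=\varepsilon^{1/3}$ for a good block and $\varepsilon_i=1$ for a bad one.

Put $\delta=\varepsilon^{2/3}$. In each good block choose a cutoff $0\le\chi(t)\le1$ which vanishes on the first and last slices, equals 1 except on $O(\delta L)$ slices, and obeys $|\nabla_0\chi|\le C/(\delta L)$. Set $\chi=0$ in bad blocks.

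Let $\zeta_m=\chi h_m$ and $w=v+\sum_m\zeta_m\phi_m$, where in each block $\phi_m$ is that block's minimizer for $F_m$. Since $w=0$ for $t\le s$, we have $(\nabla u,\mathsf a\nabla w)=0$. In a good block the product rule gives

$$\mathsf a\nabla w-(\nabla_0v,\mathsf Kh)=(\mathsf a-\mathsf K)(1-\chi)h+\sum_m\zeta_m\big[\hat S_m(0)-\mathsf KF_m+\nabla^*\sigma_m\big]+\rho .$$

On the left, the pair denotes the time and space components of a field. The remainder $\rho$ consists of terms $(\nabla\zeta_m)\phi_m$ and commutators of $\mathsf a$ with $\zeta_m$. Since $|\nabla\zeta_m|\le CH_i/(\delta L)$ and $\varepsilon\ge1/L$, its norm is at most $CH_iV^{1/2}\varepsilon/\delta$.

The term containing $1-\chi$ has norm at most $CH_iV^{1/2}\delta^{1/2}$. The term containing $\hat S_m(0)-\mathsf KF_m$ has norm at most $CH_iV^{1/2}\varepsilon$. For the remaining term, antisymmetry of $\sigma$ removes the second differences of $u$:

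$$\sum_{j,l}(\nabla_ju,\zeta\nabla_l^*\sigma_{jl})=\sum_{j,l}\big((\nabla_l\zeta)\,\nabla_ju(\cdot+\hat l),\sigma_{jl}\big),$$

where $\hat l$ is the unit vector in direction $l$. This is at most $CH_iV^{1/2}(\varepsilon/\delta)\|\nabla u\|_s$.

Both $\delta^{1/2}$ and $\varepsilon/\delta$ equal $\varepsilon^{1/3}$. In a bad block only the term $(\mathsf a-\mathsf K)h$ occurs. This proves Eq. (C1).

*2. Long waves.* Measure time from $s$. Let $f=N^{-1/2}e\exp(ik\cdot x)$ be a unit eigenvector of $\Lambda$ with eigenvalue $\lambda\le\Omega/L$, where now $\Omega=\varepsilon^{-2/(3d+9)}$. Take $v=\psi(t)f$, with $\psi=0$ for $t\le0$ and

$$\psi(t)=\frac{e^{-\lambda|t-T|}-e^{-\lambda(t+T)}}{2\sinh\lambda},\qquad t\ge0 .$$

Then $\psi(1)=e^{-\lambda T}$, and $[\nabla_0^*\nabla_0+4\sinh^2(\lambda/2)]\psi=\delta_{tT}$ for $t\ge1$. Also $\nabla'^*\mathsf K\nabla'f$ differs from $4\sinh^2(\lambda/2)f$ by a wave of the same $k$ and norm $O(|k|^3)$.

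Summation by parts shows that the expression inside the absolute value in Eq. (C1) is

$$f\cdot(P_{0,T}-e^{-T\Lambda})q+O\big(|k|^2\|\psi\|\,\|\nabla u\|_0\big).$$

Here $\|\psi\|\le C\lambda^{-3/2}$ and $|k|\le C\lambda$, so the error is at most $C\|\nabla u\|_0$.

Since $\lambda\ge c/L$ and $T\le L$, we have $H_i\le C\Omega N^{-1/2}e^{-ci}$, with blocks counted from the initial one. The first $L$ blocks are good, and the later ones contribute $O(e^{-cL})$. Using $V/N=L$ and Eq. (A1), we obtain

$$|f\cdot Eq|\le C\varepsilon^{1/3}\Omega\,|W^{1/2}q|,\qquad E=P_{0,T}-e^{-T\Lambda}. \tag{C2}$$

*3. The operator norm.* There are at most $C\Omega^d$ such eigenvectors. By the first bound in Eq. (A3), the component of $Eq$ on which $W>\Omega$ has norm at most $C\Omega^{-1/2}|W^{1/2}q|$. Hence

$$\|EW^{-1/2}\|\le C(\varepsilon^{1/3}\Omega^{1+d/2}+\Omega^{-1/2})\le CL^{-2\kappa}.$$

The second bound in Eq. (A3) also holds for $e^{-T\Lambda}$, so $\|W^{1/2}E\|\le C(L/T)^{1/2}$.

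Apply the three lines theorem to $W^{z/2}EW^{(z-1)/2}$ on $0\le\mathrm{Re}\,z\le1$. At $z=1/2$ it bounds $\|W^{1/4}EW^{-1/4}\|$ by the geometric mean of these two estimates. This is Eq. (13).

## Appendix D: Evaluation of the Effective Stiffness

Write $\mathsf a=\mathsf a_0+\delta\mathsf a$ with $\mathsf a_0=\langle\mathsf a\rangle$, and put $G_0=\nabla(\nabla^*\mathsf a_0\nabla)^{-1}\nabla^*$. The minimizer satisfies $\nabla\phi=-G_0\,\delta\mathsf a\,(F+\nabla\phi)$.

Under the condition preceding Eq. (10), the form $\delta\mathsf a$ and the map $G_0\delta\mathsf a$ are both bounded by $\vartheta$ in the seminorm $(f,\mathsf a_0f)^{1/2}$. Iterating, and using $(F,\mathsf a_0\nabla\phi)=0$, gives

$$V\,F\cdot\mathsf K_LF=(F,\mathsf a_0F)+\sum_{m\ge1}\big\langle(F,\delta\mathsf a\,(-G_0\delta\mathsf a)^mF)\big\rangle . \tag{D1}$$

The $m$-th term is bounded by $\vartheta^{m+1}(F,\mathsf a_0F)$. By independence, the term $m=1$ contains only the diagonal bond elements of $G_0$. These are Riemann sums, over $k$ and the frequency $\omega$, of

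$$4\sin^2(k\cdot\ell_b/2)\;n_b\cdot[4\sin^2(\omega/2)+\hat R(k)]^{-1}n_b .$$

This function is bounded and is continuous away from the origin, so the sums converge. Integration over $\omega$ gives Eqs. (10) and (11). For the nearest neighbor chain,

$$g=\frac{2}{\pi\sqrt{\langle a\rangle}}\int_0^{\pi/2}\frac{\sin x\,dx}{\sqrt{1+\langle a\rangle\sin^2x}}=\frac{2\arctan\sqrt{\langle a\rangle}}{\pi\langle a\rangle},$$

which gives Eq. (20).

The upper bound in Eq. (21) follows by taking $\phi=0$. For the lower bound, let $\phi$ be the minimizer and put $f=1+\nabla_1\phi-a_H/a$. Let a bar denote the average over both $Y$ and the ensemble. Since $\overline{\nabla_1\phi}=0$,

$$\mathsf K_L-a_H=\overline{(\nabla_0\phi)^2}+\overline{af^2}.$$

On the other hand, $\nabla_0(a_H/a)=\nabla_1\nabla_0\phi-\nabla_0f$. Successive strengths are independent, and each difference operator has norm at most 2. Therefore

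$$\sqrt{2\,\mathrm{Var}(a_H/a)}\le2\sqrt{\overline{(\nabla_0\phi)^2}}+2\sqrt{\overline{f^2}}\le2\sqrt{(1+1/a^-)(\mathsf K_L-a_H)} .$$

Squaring and letting $L\to\infty$ proves Eq. (21).

## References

[1] Ch. Dellago, H. A. Posch and W. G. Hoover, Phys. Rev. E **53**, 1485 (1996).

[2] H. A. Posch and R. Hirschl, in *Hard Ball Systems and the Lorentz Gas*, edited by D. Szász (Springer, 2000).

[3] J.-P. Eckmann, C. Forster, H. A. Posch and E. Zabey, J. Stat. Phys. **118**, 813 (2005).

[4] H.-L. Yang and G. Radons, *Comparison of covariant and orthogonal Lyapunov vectors*, arXiv:1008.1941.

[5] S. McNamara and M. Mareschal, Phys. Rev. E **64**, 051103 (2001).

[6] A. S. de Wijn and H. van Beijeren, Phys. Rev. E **70**, 016207 (2004).

[7] A. S. de Wijn, *Equivalence of kinetic-theory and random-matrix approaches to Lyapunov spectra of hard-sphere systems*, arXiv:nlin/0603021.

[8] T. Taniguchi and G. P. Morriss, *Stepwise structure of Lyapunov spectra for many particle systems by a random matrix dynamics*, arXiv:nlin/0112024.

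[9] B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984).

[10] J.-P. Eckmann and O. Gat, J. Stat. Phys. **98**, 775 (2000), arXiv:chao-dyn/9908018.

[11] A. Grabsch, *Exact Lyapunov spectrum and localization length of the multichannel disordered Schrödinger equation*, arXiv:2611.34455.

[12] R. Drogin, *Quantitative Furstenberg theory for large transfer matrices*, arXiv:2608.22543.

[13] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).

[14] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011).

[15] A. Gloria, S. Neukamm and F. Otto, Milan J. Math. **88**, 99 (2020).

[16] Y. Kifer, Z. Wahrsch. Verw. Gebiete **61**, 83 (1982).

[17] F. Ledrappier and L.-S. Young, Ergodic Theory Dynam. Systems **11**, 469 (1991).

[18] G. Froyland, C. González-Tokman and A. Quas, *Hilbert space Lyapunov exponent stability*, arXiv:1703.04841.

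[19] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

[20] K.-O. Widman, Manuscripta Math. **5**, 299 (1971).
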